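\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H_n}
\newcommand{\divH}{\operatorname{div}_{\mathbb H}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[A short proof of excess decay]{A short proof of excess decay for the $p$-Laplace equation in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mallick and Sil proved that the horizontal gradient of a $p$-harmonic function in the Heisenberg group satisfies Euclidean type excess decay estimates for all $1<p<\infty$. They start from the oscillation estimate by energy of Zhong and Mukherjee-Zhong. We show that it is enough to apply this oscillation estimate twice: first to the solution, and then to the solution minus a linear function, which solves a uniformly elliptic equation when the excess is small. The deduction needs no Caccioppoli inequality, no estimate for the vertical derivative, no comparison problem and no iteration. It treats $\X u$, $V(\X u)$ and every other positive power of the horizontal gradient at once.
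\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\Hn$, $n\geq 1$, be the Heisenberg group, with homogeneous dimension $Q=2n+2$ and horizontal gradient $\X$. Fix $1<p<\infty$ and an open set $\Omega\subset\Hn$. We call $u\in HW^{1,p}_{\mathrm{loc}}(\Omega)$ \emph{$p$-harmonic} if it is a weak solution of
\begin{align}\label{eq:main}
\divH\left(\lvert\X u\rvert^{p-2}\X u\right)&=0&&\text{in }\Omega.
\end{align}
The purpose of this article is to give a short proof of the excess decay estimates for \eqref{eq:main} due to Mallick-Sil \cite{MS}.

\textbf{The Euclidean case:} Set $V(z):=\lvert z\rvert^{\frac{p-2}{2}}z$. For $p$-harmonic functions in $\R^n$, the mean oscillation of $V(\nabla u)$ on $B_\rho$ is bounded by a power of $\rho/R$ times its mean oscillation on $B_R$ (see \cite{Uh}, \cite{GM}, \cite{Ha}). The same is true for $\nabla u$ (see \cite{Li}, \cite{DM}, and \cite{An} for a recent treatment). These estimates underlie the perturbation theory of the $p$-Laplacian, for instance the nonlinear Stein theorem of Kuusi-Mingione \cite{KM}. Their proofs use the homogeneous equations satisfied by the partial derivatives of $u$.

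\textbf{Oscillation control by energy in Heisenberg groups:} In $\Hn$, differentiating \eqref{eq:main} horizontally produces commutator terms containing the vertical derivative $Tu$. After the work of Capogna \cite{Ca} on quadratic growth, and results for restricted ranges of $p$ such as \cite{Do}, \cite{MM}, \cite{MZZ}, these terms were controlled by Zhong \cite{Zh} and Mukherjee-Zhong \cite{MZ}, who obtained
\begin{align}\label{eq:energy intro}
\osc_{B_\rho}\X u\leq c\left(\frac{\rho}{R}\right)^{\alpha_1}\left(\fint_{B_R}\lvert\X u\rvert^p\right)^{\frac1p},\qquad 0<\rho\leq R/2.
\end{align}
The right hand side does not become small when $\X u$ is close to a nonzero constant, so \eqref{eq:energy intro} is not an excess decay estimate. Mukherjee-Sire \cite{MSi} derived from it a decay estimate with an additional error term.

\textbf{Excess decay in Heisenberg groups:} The error term was removed in \cite{MS}, whose main results are the following two theorems. They are stated there for $1\leq q\leq2$.

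\begin{theorem}\label{thm:gradient}
There are $\alpha\in(0,1)$ and $C\geq1$, depending only on $n$ and $p$, with the following property. If $u$ is $p$-harmonic in $\Omega$, $B_R=B_R(x_0)\subset\subset\Omega$, $0<\rho<R$ and $1\leq q<\infty$, then
\begin{align*}
\left(\fint_{B_\rho}\left\lvert\X u-(\X u)_\rho\right\rvert^q\right)^{\frac1q}\leq C\left(\frac\rho R\right)^{\alpha}\left(\fint_{B_R}\left\lvert\X u-(\X u)_R\right\rvert^q\right)^{\frac1q}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:V}
There are $\beta\in(0,1)$ and $C\geq1$, depending only on $n$ and $p$, such that for $u$, $B_R$, $\rho$ and $q$ as in Theorem \ref{thm:gradient},
\begin{align*}
\left(\fint_{B_\rho}\left\lvert V(\X u)-(V(\X u))_\rho\right\rvert^q\right)^{\frac1q}\leq C\left(\frac\rho R\right)^{\beta}\left(\fint_{B_R}\left\lvert V(\X u)-(V(\X u))_R\right\rvert^q\right)^{\frac1q}.
\end{align*}
\end{theorem}

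In \cite{MS} these are applied to H\"older estimates and to a subelliptic nonlinear Stein theorem. We do not revisit the applications. We obtain both theorems from one estimate for the maps $V_s(z):=\lvert z\rvert^{s-1}z$, $s>0$. Note that $V_1$ is the identity, $V_{p/2}=V$, and $V_{p-1}(\X u)$ is the flux in \eqref{eq:main}.

\begin{theorem}\label{thm:osc}
For each $s>0$ there are $\gamma,\kappa\in(0,1)$ and $C\geq1$, depending only on $n$, $p$ and $s$, such that if $u$ is $p$-harmonic in $\Omega$ and $B_R\subset\subset\Omega$, then
\begin{align}\label{eq:osc}
\osc_{B_\rho}V_s(\X u)\leq C\left(\frac\rho R\right)^{\gamma}\fint_{B_R}\left\lvert V_s(\X u)-\zeta\right\rvert
\end{align}
for every $\zeta\in\R^{2n}$ and every $0<\rho\leq\kappa R$.
\end{theorem}

\textbf{Idea of the proof:} The proof in \cite{MS}, the only one we know of, takes \eqref{eq:energy intro} as given. It then establishes Caccioppoli inequalities for $Tu$, $\X Tu$ and $\X\X u$ in the nondegenerate regime, deduces reverse H\"older inequalities, compares $u$ with the solution of a linearized problem, and runs an iteration modelled on \cite{DF}. A stopping argument over several scales locates the nondegenerate regime, and is repeated for $V(\X u)$.

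We use instead that \eqref{eq:energy intro} is proved in \cite{Zh}, \cite{MZ} for a whole class of integrands. Take $s=1$. If $\fint_{B_R}\lvert\X u-\zeta\rvert$ is at least a fixed multiple of $\lvert\zeta\rvert$, it controls the energy and \eqref{eq:energy intro} is already the desired estimate. If not, \eqref{eq:energy intro} forces $\lvert\X u-\zeta\rvert\leq\lvert\zeta\rvert/2$ in a ball of radius comparable to $R$. There we may replace $\lvert z\rvert^p/p$ by a uniformly convex integrand of quadratic growth. Such integrands can be translated in $z$ without changing their structure constants. So the oscillation estimate by energy applies to $u$ minus the linear function with gradient $\zeta$, and the energy of that function is the excess of $u$.

\textbf{Relation to earlier work:} The plan of deducing excess decay from \eqref{eq:energy intro} is due to \cite{MS}. Separating a degenerate and a nondegenerate regime is classical (see \cite{Ev}, \cite{DF}, \cite{DM}). In $\R^n$, the regimes are distinguished by comparing the excess with the size of the gradient in \cite{DKS} and \cite{BDW}. Sarsa \cite{Sa} uses the $C^{1,\alpha}$ estimate to keep $\nabla u$ near a nonzero vector in the nondegenerate case, and Oh \cite{Oh} passes from gradient estimates by energy to excess decay for $V(\nabla u)$. Modifying a nonlinearity outside the range of the gradient is an old device, and our translated integrand is in the spirit of the shifted $N$-functions of \cite{DE}. What we add is that these two operations reduce the nondegenerate regime to the theorem already used in the degenerate one, so that the equation is never differentiated. As in \cite{MS}, we do not obtain a new proof of \eqref{eq:energy intro}.

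\textbf{Organization:} Section \ref{sec:prelim} fixes the notation. Section \ref{sec:proof} contains the complete proofs of Theorems \ref{thm:gradient}, \ref{thm:V} and \ref{thm:osc}. Section \ref{sec:variant} is not needed for these proofs. It shows that the second use of the oscillation estimate can be traded for a short linear argument, which also identifies the exponent.

\section{Preliminaries}\label{sec:prelim}
\subsection{Heisenberg groups and function spaces}
We write points of $\Hn=\R^{2n+1}$ as $x=(x_1,\dots,x_{2n},t)$ and use the group law for which
\begin{align*}
X_i=\partial_{x_i}-\frac{x_{n+i}}{2}\partial_t,\qquad X_{n+i}=\partial_{x_{n+i}}+\frac{x_i}{2}\partial_t,\qquad1\leq i\leq n,
\end{align*}
are left invariant. We set $\X u=(X_1u,\dots,X_{2n}u)$ and $\divH F=\sum_iX_iF_i$. The space $HW^{1,m}$ consists of the $u\in L^m$ with $\X u\in L^m$, and $HW^{1,m}_0$ is the closure of $C_c^\infty$ in it. Weak solutions are defined by testing with $C_c^\infty$ functions. Balls are taken in the Carnot-Carath\'eodory metric $d$, and their Lebesgue measure is $\lvert B_r(x)\rvert=\lvert B_1\rvert r^Q$.

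We need two elementary facts. First, let $\delta_Rx=(Rx_1,\dots,Rx_{2n},R^2t)$ and $\lambda>0$. If $u$ is $p$-harmonic, so is $\tilde u(x)=\lambda R^{-1}u(x_0\cdot\delta_Rx)$, and
\begin{align}\label{eq:scaling}
\X\tilde u(x)=\lambda\,(\X u)(x_0\cdot\delta_Rx).
\end{align}
Second, for $\xi\in\R^{2n}$ the linear function $\ell_\xi(x):=\sum_{i=1}^{2n}\xi_ix_i$ satisfies
\begin{align}\label{eq:linear}
\X\ell_\xi=\xi,\qquad\text{and}\qquad\divH\xi=0.
\end{align}

\begin{notation}
For a map $h$ and a ball $B$, we write $(h)_B=\fint_Bh$ and $\osc_Bh=\sup_{x,y\in B}\lvert h(x)-h(y)\rvert$. Balls written without a center are concentric, and $(h)_r:=(h)_{B_r}$. The letter $c$ denotes a constant that may change between occurrences and depends only on the parameters in the statement being proved.
\end{notation}

\subsection{The auxiliary mappings \texorpdfstring{$V_s$}{Vs}}
We set $V_s(0)=0$, so that $\lvert V_s(z)\rvert=\lvert z\rvert^s$ for all $z\in\R^{2n}$. The following inequality is standard (cf.\ \cite{Ha}).

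\begin{lemma}\label{lem:V}
For $s>0$ there is $c=c(n,s)$ such that, for $z_1,z_2\in\R^{2n}$ not both zero,
\begin{align*}
c^{-1}\lvert z_1-z_2\rvert\leq\frac{\lvert V_s(z_1)-V_s(z_2)\rvert}{(\lvert z_1\rvert+\lvert z_2\rvert)^{s-1}}\leq c\lvert z_1-z_2\rvert.
\end{align*}
In particular, $V_s$ is bi-Lipschitz on each annulus $\{\Lambda^{-1}\leq\lvert z\rvert\leq\Lambda\}$, and
\begin{align}\label{eq:V holder}
\lvert V_s(z_1)-V_s(z_2)\rvert\leq c\,(\lvert z_1\rvert+\lvert z_2\rvert)^{s-\theta}\lvert z_1-z_2\rvert^{\theta},\qquad\theta:=\min\{1,s\}.
\end{align}
\end{lemma}
\begin{proof}
By homogeneity we may work on the compact set $\lvert z_1\rvert+\lvert z_2\rvert=1$. Away from the diagonal, the bounds hold because $V_s$ is continuous and injective. Near the diagonal, both points are close to the sphere of radius $1/2$, where $V_s$ is a smooth local diffeomorphism. For \eqref{eq:V holder}, use $\lvert z_1-z_2\rvert\leq\lvert z_1\rvert+\lvert z_2\rvert$.
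\end{proof}

\section{Excess decay for \texorpdfstring{$p$}{p}-harmonic functions}\label{sec:proof}
\subsection{The oscillation estimate by energy}
The only regularity result used in this section is the following theorem of Zhong \cite{Zh} ($m\geq2$) and Mukherjee-Zhong \cite{MZ} (all $m$). It is the case $\delta=0$ of \cite[Theorem 1.3]{MZ}, in the numbering of the arXiv version, and it is also the source of \eqref{eq:energy intro}.

\begin{theorem}\label{thm:MZ}
Let $1<m<\infty$ and $L\geq1$. Let $f$ be either in $C^2(\R^{2n})$ or a multiple of $\lvert z\rvert^m$, and suppose that for all $z\neq0$,
\begin{align}\label{eq:structure}
\lvert z\rvert^{m-2}I\leq D^2f(z)\leq L\lvert z\rvert^{m-2}I,\qquad\lvert Df(z)\rvert\leq L\lvert z\rvert^{m-1}.
\end{align}
If $w\in HW^{1,m}_{\mathrm{loc}}(\Omega)$ is a weak solution of $\divH Df(\X w)=0$, then $\X w$ is continuous and
\begin{align*}
\osc_{B_\rho}\X w\leq c\left(\frac\rho R\right)^{\mu}\left(\fint_{B_R}\lvert\X w\rvert^m\right)^{\frac1m}
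\end{align*}
for all $B_R\subset\subset\Omega$ and $0<\rho\leq R/2$. Here $c\geq1$ and $\mu\in(0,1)$ depend only on $n$, $m$ and $L$.
\end{theorem}

A suitable multiple of $\lvert z\rvert^p$ satisfies \eqref{eq:structure} with $m=p$ and $L=L(p)$. We denote the resulting exponent by $\alpha_1=\alpha_1(n,p)$. In particular, a $p$-harmonic function has a continuous horizontal gradient and is therefore locally Lipschitz with respect to $d$.

The exponent $m$ on the right can be lowered by the usual absorption argument, which we include.

\begin{lemma}\label{lem:lower}
Let $m\geq1$, $K_0\geq1$ and $\mu\in(0,1)$. Suppose $h:\Omega\to\R^{2n}$ is continuous and
\begin{align}\label{eq:hyp}
\osc_{B_\rho}h\leq K_0\left(\frac\rho R\right)^{\mu}\left(\fint_{B_R}\lvert h\rvert^m\right)^{\frac1m}\quad\text{for all }B_R\subset\subset\Omega,\ 0<\rho\leq R/2.
\end{align}
Then for every $q>0$ there is $c=c(n,m,K_0,q)$ such that, for the same $B_R$ and $\rho$,
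\begin{align*}
\sup_{B_{R/2}}\lvert h\rvert+\left(\frac R\rho\right)^{\mu}\osc_{B_\rho}h\leq c\left(\fint_{B_R}\lvert h\rvert^q\right)^{\frac1q}.
\end{align*}
\end{lemma}
\begin{proof}
By H\"older's inequality we may assume $q<m$. For $x\in B_R=B_R(x_0)$, put $r(x):=\frac12(R-d(x,x_0))$, and let $S:=\sup_{B_R}r^{Q/q}\lvert h\rvert<\infty$. Fix $x$ and write $r=r(x)$. By \eqref{eq:hyp},
\begin{align*}
\lvert h(x)\rvert\leq\osc_{B_{r/2}(x)}h+\fint_{B_{r/2}(x)}\lvert h\rvert\leq c\left(\fint_{B_r(x)}\lvert h\rvert^m\right)^{\frac1m}.
\end{align*}
On $B_r(x)\subset B_R$ we have $r(\cdot)\geq r/2$, and so $\lvert h\rvert\leq(2/r)^{Q/q}S$. Hence
\begin{align*}
\lvert h(x)\rvert^m\leq c\left(r^{-Q/q}S\right)^{m-q}\left(\frac Rr\right)^Q\fint_{B_R}\lvert h\rvert^q=c\,r^{-Qm/q}S^{m-q}R^Q\fint_{B_R}\lvert h\rvert^q.
\end{align*}
Multiplying by $r^{Qm/q}$ and taking the supremum over $x$ gives $S^q\leq cR^Q\fint_{B_R}\lvert h\rvert^q$. Since $r(\cdot)\geq R/4$ on $B_{R/2}$, this bounds $\sup_{B_{R/2}}\lvert h\rvert$. The bound on the oscillation follows, directly if $\rho>R/4$, and by \eqref{eq:hyp} on $B_{R/2}$ if $\rho\leq R/4$.
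\end{proof}

\subsection{The nondegenerate regime}
\begin{lemma}\label{lem:nondeg}
Let $\Lambda\geq1$ and let $u$ be $p$-harmonic in $\Omega$, with $\Lambda^{-1}\leq\lvert\X u\rvert\leq\Lambda$ in $\Omega$. There are $\alpha_2\in(0,1)$ and $c\geq1$, depending only on $n$, $p$ and $\Lambda$, such that
\begin{align}\label{eq:nondeg}
\osc_{B_\rho}\X u\leq c\left(\frac\rho R\right)^{\alpha_2}\fint_{B_R}\lvert\X u-\xi\rvert
\end{align}
for all $\xi\in\R^{2n}$, $B_R\subset\subset\Omega$ and $0<\rho\leq R/2$.
\end{lemma}
\begin{proof}
\emph{Step 1: Modifying the integrand.} Fix $\chi\in C_c^\infty((0,\infty))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[\Lambda^{-1},\Lambda]$. Define
\begin{align*}
a(r):=\exp\left((p-2)\int_1^r\chi(\tau)\,\frac{d\tau}{\tau}\right),\qquad g(z):=\int_0^{\lvert z\rvert}a(r)\,r\,dr.
\end{align*}
The function $a$ is smooth and positive, is constant near $0$ and near $\infty$, and equals $r^{p-2}$ on $[\Lambda^{-1},\Lambda]$. Thus $g\in C^\infty(\R^{2n})$, and
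\begin{align*}
Dg(z)=a(\lvert z\rvert)\,z,\qquad D^2g(z)=a(\lvert z\rvert)\left(I+(p-2)\chi(\lvert z\rvert)\frac{z\otimes z}{\lvert z\rvert^2}\right).
\end{align*}
The matrix in parentheses has eigenvalues $1$ and $1+(p-2)\chi$, which lie between $1$ and $p-1$. Therefore $\nu I\leq D^2g\leq\nu LI$ on $\R^{2n}$, with $\nu>0$ and $L\geq1$ depending only on $p$ and $\Lambda$. Our assumption on $\X u$ gives
\begin{align}\label{eq:same flux}
Dg(\X u)=\lvert\X u\rvert^{p-2}\X u\qquad\text{in }\Omega.
\end{align}

\emph{Step 2: Translating the integrand.} Set
\begin{align*}
f(z):=\nu^{-1}\big(g(\xi+z)-g(\xi)-\langle Dg(\xi),z\rangle\big),\qquad w:=u-\ell_\xi.
\end{align*}
Then $I\leq D^2f\leq LI$ and $Df(0)=0$, so $\lvert Df(z)\rvert\leq L\lvert z\rvert$. Thus $f$ satisfies \eqref{eq:structure} with $m=2$ and a constant $L$ \emph{independent of $\xi$}. The function $w$ is locally Lipschitz, hence in $HW^{1,2}_{\mathrm{loc}}(\Omega)$, and $\X w=\X u-\xi$. By \eqref{eq:linear} and \eqref{eq:same flux},
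\begin{align*}
\nu\divH Df(\X w)=\divH\left(\lvert\X u\rvert^{p-2}\X u-Dg(\xi)\right)=0
\end{align*}
in the weak sense. Theorem \ref{thm:MZ} with $m=2$ and Lemma \ref{lem:lower} with $h=\X w$ and $q=1$ now give \eqref{eq:nondeg}, since $\X w$ and $\X u$ have the same oscillation.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:gradient}, \ref{thm:V} and \ref{thm:osc}}
\begin{proof}[Proof of Theorem \ref{thm:osc}]
By \eqref{eq:scaling} we may take $B_R=B_1(0)$. Write
\begin{align*}
G:=V_s(\X u),\qquad E:=\fint_{B_1}\lvert G-\zeta\rvert,\qquad\gamma_1:=\theta\alpha_1,
\end{align*}
with $\theta$ as in \eqref{eq:V holder}. Apply \eqref{eq:V holder}, then Theorem \ref{thm:MZ} and Lemma \ref{lem:lower} with $h=\X u$ and $q=s$. For $0<\rho\leq1/2$ we obtain
\begin{align}\label{eq:G energy}
\osc_{B_\rho}G&\leq c\Big(\sup_{B_{1/2}}\lvert\X u\rvert\Big)^{s-\theta}\Big(\osc_{B_\rho}\X u\Big)^{\theta}\notag\\
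&\leq K\rho^{\gamma_1}\fint_{B_1}\lvert\X u\rvert^s=K\rho^{\gamma_1}\fint_{B_1}\lvert G\rvert\leq K\rho^{\gamma_1}\left(\lvert\zeta\rvert+E\right),
\end{align}
where $K=K(n,p,s)\geq1$. If $\zeta=0$, this is \eqref{eq:osc}. Otherwise, replacing $u$ by $\lvert\zeta\rvert^{-1/s}u$ and $\zeta$ by $\zeta/\lvert\zeta\rvert$, we may assume $\lvert\zeta\rvert=1$. Then $V_s(\zeta)=\zeta$. Fix
\begin{align}\label{eq:constants}
\sigma:=(8K)^{-1/\gamma_1}\leq\frac18,\qquad\varepsilon:=\frac{\sigma^Q}{4},\qquad\kappa:=\frac\sigma4,
\end{align}
and let $0<\rho\leq\kappa$.

\textbf{The degenerate case $E\geq\varepsilon$:} Here $1+E\leq2E/\varepsilon$, so \eqref{eq:G energy} gives
\begin{align*}
\osc_{B_\rho}G\leq\frac{2K}{\varepsilon}\,\rho^{\gamma_1}E.
\end{align*}

\textbf{The nondegenerate case $E<\varepsilon$:} By \eqref{eq:G energy} and \eqref{eq:constants},
\begin{align}\label{eq:trap}
\sup_{B_\sigma}\lvert G-\zeta\rvert\leq\osc_{B_\sigma}G+\fint_{B_\sigma}\lvert G-\zeta\rvert\leq2K\sigma^{\gamma_1}+\sigma^{-Q}\varepsilon=\frac12.
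\end{align}
Hence $\zeta$ and the values of $\X u$ on $B_\sigma$ lie in the annulus $\{\Lambda^{-1}\leq\lvert z\rvert\leq\Lambda\}$ with $\Lambda=2^{1/s}$, on which $V_s$ is bi-Lipschitz. Lemma \ref{lem:nondeg}, with $\xi=\zeta$ and the ball $B_{\sigma/2}\subset\subset B_\sigma$, yields
\begin{align*}
\osc_{B_\rho}G\leq c\osc_{B_\rho}\X u\leq c\,\rho^{\alpha_2}\fint_{B_{\sigma/2}}\lvert\X u-\zeta\rvert\leq c\,\rho^{\alpha_2}\fint_{B_{\sigma/2}}\lvert G-\zeta\rvert\leq c\,\rho^{\alpha_2}E,
\end{align*}
because $\sigma$ depends only on $n$, $p$ and $s$.

In both cases \eqref{eq:osc} holds with $\gamma:=\min\{\gamma_1,\alpha_2\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gradient} and \ref{thm:V}]
Let $G=V_s(\X u)$, with $s=1$ or $s=p/2$ respectively, and put $E_q(r):=\big(\fint_{B_r}\lvert G-(G)_r\rvert^q\big)^{1/q}$. If $\rho\leq\kappa R$, Theorem \ref{thm:osc} with $\zeta=(G)_R$ and H\"older's inequality give
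\begin{align*}
E_q(\rho)\leq\osc_{B_\rho}G\leq C\left(\frac\rho R\right)^{\gamma}E_1(R)\leq C\left(\frac\rho R\right)^{\gamma}E_q(R).
\end{align*}
If $\kappa R<\rho<R$, then
\begin{align*}
E_q(\rho)\leq2\left(\fint_{B_\rho}\lvert G-(G)_R\rvert^q\right)^{\frac1q}\leq2\kappa^{-Q}E_q(R)\leq2\kappa^{-Q-\gamma}\left(\frac\rho R\right)^{\gamma}E_q(R).
\end{align*}
All constants depend only on $n$ and $p$.
\end{proof}

\section{A variant based on linear estimates}\label{sec:variant}
Here we use Theorem \ref{thm:MZ} only for the $p$-Laplacian, and replace Lemma \ref{lem:nondeg} by Campanato's perturbation argument. The comparison is the one in \cite{DF} and \cite{MS}. It becomes short because \eqref{eq:trap} provides smallness in $L^\infty$, so that no higher integrability is needed.

Write $\mathcal E(h,B):=\big(\fint_B\lvert h-(h)_B\rvert^2\big)^{1/2}$. Let $M$ be a constant symmetric matrix with eigenvalues between $1$ and $p-1$. We recall the classical estimate (see \cite[Theorem 3.2]{XZ}) that weak solutions $v\in HW^{1,2}(B_r)$ of $\divH(M\X v)=0$ satisfy
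\begin{align}\label{eq:const coeff}
\mathcal E(\X v,B_{\tau r})\leq c(n,p)\,\tau\,\mathcal E(\X v,B_r),\qquad0<\tau\leq1.
\end{align}

\begin{lemma}\label{lem:variant}
For each $\mu\in(0,1)$ there is $\delta_0=\delta_0(n,p,\mu)\in(0,1/2]$ with the following property. If $u$ is $p$-harmonic in $\Omega$, $\lvert\xi\rvert=1$ and $\lvert\X u-\xi\rvert\leq\delta_0$ in $\Omega$, then \eqref{eq:nondeg} holds for this $\xi$, with $\alpha_2=\mu$ and $c=c(n,p,\mu)$.
\end{lemma}
\begin{proof}
Let $A(z)=\lvert z\rvert^{p-2}z$ and $M=DA(\xi)$. Given $B_r\subset\subset\Omega$, put $z_0=(\X u)_r$. Then
\begin{align*}
\divH(M\X u)=\divH F,\qquad F:=M(\X u-z_0)-A(\X u)+A(z_0).
\end{align*}
Since $\lvert DA-M\rvert\leq c\delta_0$ on the convex set $\{\lvert z-\xi\rvert\leq\delta_0\}$, we have $\lvert F\rvert\leq c\delta_0\lvert\X u-z_0\rvert$. Let $v\in u+HW^{1,2}_0(B_r)$ solve $\divH(M\X v)=0$. Testing with $u-v$ gives $\fint_{B_r}\lvert\X u-\X v\rvert^2\leq c\delta_0^2\,\mathcal E(\X u,B_r)^2$. With \eqref{eq:const coeff}, this implies
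\begin{align*}
\mathcal E(\X u,B_{\tau r})\leq c_*\left(\tau+\delta_0\tau^{-Q/2}\right)\mathcal E(\X u,B_r),\qquad c_*=c_*(n,p).
\end{align*}
Choose $\tau\leq1/2$ with $2c_*\tau\leq\tau^\mu$, and $\delta_0=\tau^{1+Q/2}$. Iterating, we get $\mathcal E(\X u,B_\rho)\leq c(\rho/r)^\mu\mathcal E(\X u,B_r)$ for all $\rho\leq r$ and all $B_r\subset\subset\Omega$.

Now fix $B_R\subset\subset\Omega$ and let $J=\big(\fint_{B_R}\lvert\X u-\xi\rvert^2\big)^{1/2}$. For $x\in B_{R/2}$, summing the last estimate over dyadic balls centered at $x$ gives
\begin{align*}
\fint_{B_r(x)}\lvert\X u-\X u(x)\rvert\leq c\left(\frac rR\right)^{\mu}J,\qquad0<r\leq R/2.
\end{align*}
If $x,y\in B_{R/2}$ and $r=d(x,y)\leq R/4$, use this on $B_r(y)\subset B_{2r}(x)$ to obtain $\lvert\X u(x)-\X u(y)\rvert\leq c(r/R)^\mu J$. For more distant points the same bound holds, since the choice $r=R/2$ shows $\lvert\X u-\xi\rvert\leq cJ$ in $B_{R/2}$. So $h=\X u-\xi$ satisfies \eqref{eq:hyp} with $m=2$, and Lemma \ref{lem:lower} with $q=1$ concludes the proof.
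\end{proof}

To use this in the proof of Theorem \ref{thm:osc}, take $\mu=\gamma_1$. Choose $\eta=\eta(n,p,s)\in(0,1/2]$ so that $\lvert\zeta\rvert=1$ and $\lvert V_s(z)-\zeta\rvert\leq\eta$ imply $\lvert z-\zeta\rvert\leq\delta_0$. In \eqref{eq:constants}, take $\sigma=(4K/\eta)^{-1/\gamma_1}$ and $\varepsilon=\eta\sigma^Q/2$. Then \eqref{eq:trap} holds with $\eta$ in place of $1/2$, and Lemma \ref{lem:variant} replaces Lemma \ref{lem:nondeg}. This proves Theorem \ref{thm:osc} with $\gamma=\alpha_1\min\{1,s\}$. In particular, Theorem \ref{thm:gradient} holds with the same exponent $\alpha_1$ as \eqref{eq:energy intro}.

\end{document}
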